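\documentclass[12pt]{article}

\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{ax}{Axiom}
\newtheorem{defn}{Definition}

\newcommand{\gB}{\mathcal{B}}

\title{Testing Limited Attention with an Attention Floor:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An observer sees a few choices and asks whether they could come from an inattentive decision maker who considers at least $k$ alternatives whenever that many are available.
Freer and Nosratabadi showed that this is so exactly when a certain mixed integer program is feasible.
We give a short, self-contained proof of their theorem for every data set and every $k$.
The idea is to pool the consideration sets of all observations that share a choice.
One formula, which involves no preference relation, then gives the attention filter on observed and unobserved budgets alike.
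\end{abstract}

\section{Introduction}

Suppose an observer has recorded what a decision maker (DM) chose from several budget sets, and suspects that DM overlooks part of what is on offer. In the model of \cite{mno}, DM picks the best alternative she considers, and her consideration sets form an \emph{attention filter}: they do not change when an overlooked alternative is deleted. \cite{fn22} add an \emph{attention floor} $k$, a lower bound on the size of these sets. Their central result (their Theorem 2) is that a data set, complete or not, fits this model if and only if a mixed integer program has a solution.

Where does the difficulty lie? A solution proposes consideration sets for the observed budgets only, whereas a filter must be defined on all sets. Moreover, the proposals may conflict. Take $k=2$ and the observations $c\{x,y,z\}=x$ and $c\{x,y,z,w\}=x$. The program may propose $\{x,y\}$ for the first budget and $\{x,z\}$ for the second. No filter takes both values, because deleting the overlooked $w$ turns the second budget into the first.

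How can the proposals be reconciled? Together they already assert that $x$ beats both $y$ and $z$. So we may let DM consider $\{x,y,z\}$ in both budgets without asking anything more of her preferences. This paper shows that the same repair always works. For each chosen alternative we pool the sets proposed for it. On a set lying between a proposal and its budget, DM considers whatever is available from the corresponding pool. Elsewhere she considers everything.

The proof in \cite{fn22} takes a longer route. It shows that a revealed preference relation is acyclic, extends it to a linear order, and enlarges the proposals to lower contour sets of that order. It then makes a second construction for the unobserved sets, and checks the floor in two cases and the filter property in four. With pooling, no relation has to be closed or extended and there is one construction. The floor and the filter property each follow in a line from the same inclusion.

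The closest earlier work treats the model without a floor. Filters made of lower contour sets go back to \cite{mno}. The pairwise condition \eqref{eq:d} below is due to \cite{dr}, and \cite{is} give another test for incomplete data. We take from these last two papers the device of treating a set like an observed budget when it lies between that budget and its consideration set, with full attention as the default. As we recall their proofs, which we have not rechecked against the texts, de Clippel and Rozen first complete an acyclic relation and then argue by cases according to which sets are observed. Inoue and Shirai already use one formula for all sets, but they obtain it from the transitive closure of a selected relation and must then show that the comparisons it induces are acyclic. Our contribution is the pooling step, which removes this order theory from the construction. For later work on identification and computation in these models, see \cite{fn24} and \cite{ag}.

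Section \ref{sec:def} sets up the model. Section \ref{sec:res} states the theorem and two consequences, and Section \ref{sec:con} closes the discussion. The Appendix contains the proofs, which use no outside results.

\section{Definitions}\label{sec:def}

Fix a finite set $X$ of alternatives and an integer $k\ge1$. A \emph{data set} $(\gB,c)$ consists of a family $\gB=\{B_1,\dots,B_m\}$ of non-empty subsets of $X$ and a choice $c_i=c(B_i)\in B_i$ from each. A \emph{preference} is a strict linear order $\succ$ on $X$. An \emph{attention filter} is a map $\Gamma:2^X\to2^X$ such that, for all $S\subseteq X$,
\[
\Gamma(S)\subseteq S,\qquad\text{and}\qquad
\Gamma(S\setminus\{y\})=\Gamma(S)\quad\text{whenever } y\notin\Gamma(S).
\]

\begin{defn}\label{def:cla}
A preference $\succ$ and an attention filter $\Gamma$ \textbf{rationalize} $(\gB,c)$ if
\begin{itemize}
\item[--] $|\Gamma(S)|\ge\min\{k,|S|\}$ for every $S\subseteq X$, observed or not, and
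\item[--] $c_i$ is the $\succ$-best element of $\Gamma(B_i)$ for every $i$.
\end{itemize}
When such a pair exists, the data set is \textbf{rationalizable with $k^{th}$-order choice under limited attention} ($k^{th}$-order CLA).
\end{defn}

\section{Theoretical Results}\label{sec:res}

We begin with the test for arbitrary data sets. We then apply it to complete data and to the recovery of preferences.

\subsection{Incomplete Data Sets}

Fix any $M>0$. The unknowns are a utility $u_y>0$ for each $y\in X$ and binary variables $\delta_{iy}\in\{0,1\}$, where $\delta_{iy}=1$ proposes that $y$ is considered in $B_i$. The constraints are
\begin{subequations}\label{eq:mip}
\begin{align}
&u_{c_i}>u_y-(1-\delta_{iy})M
  &&\text{if } y\in B_i\setminus\{c_i\},\label{eq:a}\\
&\delta_{iy}=0
  &&\text{if } y\notin B_i,\label{eq:b}\\
&\delta_{iy}=1
  &&\text{if } y=c_i,\label{eq:c}\\
&\sum_{y\in B_i\setminus B_j}\delta_{iy}+\sum_{y\in B_j\setminus B_i}\delta_{jy}\ge1
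  &&\text{if } c_i\ne c_j \text{ and } c_i,c_j\in B_i\cap B_j,\label{eq:d}\\
&\sum_{y\in B_i}\delta_{iy}\ge\min\{k,|B_i|\}
  &&\text{for all } i.\label{eq:e}
\end{align}
\end{subequations}
The first three lines make $c_i$ the best element of a proposed subset of $B_i$. The fourth says that a choice reversal requires some considered alternative to be missing from the other budget. The fifth is the floor. This is system (1) of \cite{fn22}, with separate indices for budgets and alternatives.\footnote{Their last sum is printed over $j\ne i$. It has to count the chosen alternative, as it does in their system (2), since otherwise no budget with at most $k$ elements could satisfy it. They also attach utilities to the observed choices rather than to all of $X$. This is equivalent: give an alternative chosen several times the largest of its utilities, and give one never chosen a positive utility below those of all chosen alternatives.}

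\begin{thm}[{\citealp[Theorem 2]{fn22}}]\label{thm:main}
System \eqref{eq:mip} is feasible if and only if $(\gB,c)$ is rationalizable with $k^{th}$-order CLA.
\end{thm}

\subsection{Complete Data Sets}

A data set is \emph{complete} if every non-empty subset of $X$ is observed. Write $xRy$ if $x\ne y$ and some budget $T$ with $|T|\le k$ has $c(T)=x$ and $y\in T$. In this notation the two axioms of \cite{fn22} read as follows.

\begin{ax}[SARP$^k$]
The relation $R$ has no cycles.
\end{ax}

\begin{ax}[WARP(LA$^k$)]
If $y\in S$ and $y\,R\,c(S)$, then $c(S\setminus\{y\})=c(S)$.
\end{ax}

\noindent
The axioms supply a solution of \eqref{eq:mip}, so the characterization for complete data follows from Theorem \ref{thm:main}.

\begin{cor}[{\citealp[Theorem 1]{fn22}}]\label{cor:complete}
Let $k\ge2$. For complete data, SARP$^k$ and WARP(LA$^k$) together are equivalent to rationalizability with $k^{th}$-order CLA.
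\end{cor}

\subsection{The Revealed Preference Relation}

For rationalizable data, write $xP^*y$ if $x\succ y$ in every rationalization. One more inequality decides this relation.

\begin{cor}\label{cor:rp}
Let the data set be rationalizable and let $x\ne y$. Then $xP^*y$ if and only if \eqref{eq:mip} has no solution with $u_y>u_x$.
\end{cor}

\noindent
The algorithm in Theorem 3 of \cite{fn22} starts from a relation $\underline P$ and applies this test to each pair in $\overline P\setminus\underline P$, while also imposing the pairs accepted so far. Imposing pairs of $P^*$ excludes no rationalization. The output is therefore $P^*$ whenever $\underline P\subseteq P^*\subseteq\overline P$. Any one rationalizing preference can serve as $\overline P$.\footnote{The particular $\overline P$ given by their system (2) can be too small, because that system omits \eqref{eq:a}. It seeks a smallest $L\ni x$ for which some $\delta$ satisfying \eqref{eq:b}--\eqref{eq:e} has $y\in L$ whenever $c_i\in L$ and $\delta_{iy}=1$, and it sets $x\overline Py$ for $y\in L\setminus\{x\}$. Take $k=2$ and $c\{x,y,w\}=x$, $c\{y,z,w\}=y$, $c\{z,x,w\}=z$, $c\{w,a\}=c\{w,b\}=w$. Here \eqref{eq:d} is vacuous, and by Theorem \ref{thm:main} the data are rationalizable, with $x\succ y\succ z\succ w\succ a\succ b$. In any rationalization the worst of $x,y,z$ must beat $w$, so $xP^*w$. Yet the smallest $L$ is $\{x,y,z\}$, since $w\in L$ forces $a,b\in L$. Thus $(x,w)\notin\overline P$. Theorem \ref{thm:main} is unaffected.}

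\section{Conclusion}\label{sec:con}

The test for limited attention with a floor separates into two parts. The constraints on the binary variables produce an attention filter, once proposals with the same choice are pooled. The utility constraints then rank each choice above the rest of its pool. In particular, a single filter serves every preference that agrees with the proposed comparisons.

\clearpage
\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Identify $\delta$ with the sets $A_i=\{y:\delta_{iy}=1\}$. Lines \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:e} say that
\begin{equation}\label{eq:F}
c_i\in A_i\subseteq B_i\qquad\text{and}\qquad|A_i|\ge\min\{k,|B_i|\}.
\end{equation}
Given \eqref{eq:F}, line \eqref{eq:d} is equivalent to
\begin{equation}\label{eq:C}
A_i\cup A_j\subseteq B_i\cap B_j\quad\Longrightarrow\quad c_i=c_j,
\end{equation}
because its left side vanishes exactly when this inclusion holds, and the inclusion puts $c_i$ and $c_j$ in $B_i\cap B_j$.

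\medskip\noindent
{\bf ($\Rightarrow$)}
Given a solution, form the pools $W(x)=\bigcup_{j:\,c_j=x}A_j$ and define
\[
\Gamma(S)=
\begin{cases}
S\cap W(c_i)&\text{if } A_i\subseteq S\subseteq B_i\text{ for some } i,\\
S&\text{otherwise.}
\end{cases}
\]
This is unambiguous, since by \eqref{eq:C} all $i$ with $A_i\subseteq S\subseteq B_i$ have the same $c_i$.

The floor and the filter property hold trivially at $S$ when $\Gamma(S)=S$. So let $A_i\subseteq S\subseteq B_i$, and note that $A_i\subseteq\Gamma(S)$. This inclusion gives the floor:
\[
|\Gamma(S)|\ge|A_i|\ge\min\{k,|B_i|\}\ge\min\{k,|S|\}.
\]
It also gives the filter property: if $y\notin\Gamma(S)$, then $A_i\subseteq S\setminus\{y\}\subseteq B_i$, so
\[
\Gamma(S\setminus\{y\})=(S\setminus\{y\})\cap W(c_i)=\Gamma(S).
\]
Finally, let $\succ$ rank $X$ by $u$, breaking ties arbitrarily. We have $c_i\in\Gamma(B_i)\subseteq W(c_i)$. Any other $y\in W(c_i)$ lies in some $A_j$ with $c_j=c_i$, so $u_{c_i}>u_y$ by \eqref{eq:a}. Hence $c_i$ is the best element of $\Gamma(B_i)$.

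\medskip\noindent
{\bf ($\Leftarrow$)}
Given a rationalization $(\succ,\Gamma)$, put $A_i=\Gamma(B_i)$ and let $u$ represent $\succ$ with values in $(0,M)$. Definition \ref{def:cla} gives \eqref{eq:F}. Line \eqref{eq:a} holds because $c_i\succ y$ when $\delta_{iy}=1$, and its right side is negative when $\delta_{iy}=0$. If $A_i\cup A_j\subseteq B_i\cap B_j$, then deleting overlooked alternatives one at a time yields
\[
\Gamma(B_i)=\Gamma(B_i\cap B_j)=\Gamma(B_j).
\]
Equal sets have the same best element, so $c_i=c_j$. This proves \eqref{eq:C}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:complete}}

The necessity of the axioms and the check of the floor follow \cite{fn22}.

\begin{proof}
{\bf ($\Rightarrow$)}
Assume the axioms. All pairs are observed and $k\ge2$, so $R$ is complete. Being acyclic, it is a preference. Let $u$ represent it with values in $(0,M)$, and put $A_i=\{c_i\}\cup\{y\in B_i:c_iRy\}$. Then \eqref{eq:a} holds. Every $y\in B_i\setminus A_i$ satisfies $yRc_i$, so repeated use of WARP(LA$^k$) gives
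\[
c(S)=c_i\qquad\text{whenever } A_i\subseteq S\subseteq B_i.
\]
Taking $S=B_i\cap B_j$ proves \eqref{eq:C}. Condition \eqref{eq:F} is clear if $A_i=B_i$. Otherwise take $S=A_i\cup\{y\}$ with $y\in B_i\setminus A_i$. Since $c(S)=c_i$ and $c_iRy$ fails, we have $|S|>k$, that is, $|A_i|\ge k$. Thus \eqref{eq:mip} is feasible and Theorem \ref{thm:main} applies.

\medskip\noindent
{\bf ($\Leftarrow$)}
In a rationalization, $\Gamma(T)=T$ whenever $|T|\le k$. Hence $R$ is contained in $\succ$ and has no cycles. If $y\,R\,c(S)$, then $y\succ c(S)$, so $y\notin\Gamma(S)$. Deleting $y$ therefore changes neither the consideration set nor the choice.
\end{proof}

\subsection{Proof of Corollary \ref{cor:rp}}

\begin{proof}
The relation $xP^*y$ fails exactly when some rationalization has $y\succ x$. The two constructions in the proof of Theorem \ref{thm:main} turn such a rationalization into a solution with $u_y>u_x$, and conversely.
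\end{proof}

\end{document}
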